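\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{setup}[thm]{Setup}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\w}{\widetilde}
\newcommand{\ma}{\mathcal}
\newcommand{\ol}{\mathcal{O}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cf}{\mathfrak{c}}
\numberwithin{equation}{section}

\title[Fano blow-ups of cubic fourfolds along planes]{Fano blow-ups of cubic fourfolds along planes: exact criterion, Torelli theorem and periods}
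\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly when the blow-up $Z_m$ of an arbitrary cubic fourfold along $m\geq3$ arbitrary planes is a smooth Fano fourfold. We then classify the resulting fourfolds up to isomorphism: we prove a global Torelli theorem and compute the image of the period map. With a theorem of Casagrande, this describes all isomorphism classes of smooth Fano fourfolds of Picard rank at least $7$ that have no small contractions and are not products of surfaces.

We also show that Secci's generality conditions on a smooth cubic force $Z_m$ to be Fano for $m\leq5$, but not for $m=6,7,8$.
\end{abstract}
\maketitle

\section{Introduction}
Smooth Fano fourfolds of Picard rank $\rho>9$ are products of surfaces \cite[Theorem 1.1]{Cas}. For $\rho\in\{7,8,9\}$, Casagrande proved that a smooth Fano fourfold with no small elementary contractions is either a product of surfaces or is obtained from a cubic fourfold with at most nodes by blowing up successively $\rho-1$ planes, any two of which meet in a point \cite[Theorem 1.2]{Cas}. Secci showed that the second case occurs: for $m\leq8$, the blow-up is Fano on a non-empty open subset of the space of smooth cubics with $m$ such planes \cite[Theorem 1.1]{Sec}.

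This paper settles which blow-ups are Fano, and when two of them are isomorphic. No generality assumption is made.

Let $Z\subset\pr^5$ be a cubic hypersurface and $\Pi_1,\dots,\Pi_m\subset Z$ distinct planes. Let $Z_m$ be obtained by blowing up $\Pi_1$ and then, one at a time, the strict transforms of the other planes. Consider the following conditions.
\begin{enumerate}\setlength\itemsep{3pt}
\item[\textbf{F0.}] Any two planes meet in a single point $p_{ij}$, and these points are distinct. Every singular point of $Z$ is a node and lies on exactly one plane.
\item[\textbf{F1.}] For every $i$, the blow-up $P_i$ of $\Pi_i$ at the points $p_{ij}$ is a del Pezzo surface.
\item[\textbf{F2.}] For every $i$, the conormal sheaf of $\Pi_i$ in $Z$ pulls back to the trivial bundle on every $(-1)$-curve of $P_i$.
\end{enumerate}

\begin{thm}\label{main:fano}
Let $Z\subset\pr^5$ be any cubic hypersurface, and let $\Pi_1,\dots,\Pi_m\subset Z$ be any $m\geq3$ distinct planes. Then $Z_m$ is a smooth Fano fourfold if and only if $m\leq8$ and \textbf{\emph{F0}}, \textbf{\emph{F1}}, \textbf{\emph{F2}} hold. In this case $Z_m$ has Picard rank $m+1$ and no small contractions.
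\end{thm}

Condition \textbf{F2} is explicit. In each plane it concerns the lines through two of the points $p_{ij}$, the conics through five, and the cubics through seven that are singular at one of them. For each such curve it is the non-vanishing of one determinant, of size $3$, $6$ or $9$; see \S\ref{local}.

For $X=Z_m$ as in Theorem \ref{main:fano}, let $T(X)\subset H^4(X,\Z)$ be the \emph{vanishing lattice}, that is, the orthogonal complement of all products of two divisor classes. It does not depend on the presentation of $X$ as a blow-up.

\begin{thm}\label{main:torelli}
Two Fano fourfolds $X,X'$ as in Theorem \ref{main:fano} are isomorphic if and only if $T(X)$ and $T(X')$ are Hodge isometric. Every Hodge isometry $T(X)\to T(X')$ is, up to sign, induced by an isomorphism.
\end{thm}

The lattice $T(X)$ is isometric to a fixed even lattice $T_m$ of signature $(20-m,2)$ and determinant $2^m(m+3)$, constructed in \S\ref{discr}. We call $y\in T_m^\vee$ \emph{short} if
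$$0<y^2\leq\frac{m+5}{m+3}.$$
The \emph{forbidden} vectors are the vectors of $T_m$ of square $2$ and the short vectors of $T_m^\vee$, with the following exceptions. A vector of $T_m+2T_m^\vee$ is not forbidden if $m=7$ and its square is $1$ or $\frac65$, or if $m=8$ and its square is $\frac6{11}$ or $\frac{10}{11}$. Set
$$\ma D_m=\{[\omega]\in\pr(T_m\otimes\C)\mid\omega^2=0,\ \omega\cdot\bar\omega<0\},\qquad
\ma D_m^\circ=\ma D_m\setminus\bigcup_{y\text{ forbidden}}y^\perp .$$

\begin{thm}\label{main:image}
For $3\leq m\leq8$, the period map is a bijection from the set of isomorphism classes of smooth Fano fourfolds $Z_m$ onto $\ma D_m^\circ/O(T_m)$.
\end{thm}

A very general point of $\ma D_m^\circ$ corresponds to a smooth cubic. So we recover \cite[Theorem 1.1]{Sec} for $m\geq3$, with an existence proof that needs no computer. We also obtain a classification up to isomorphism.

\begin{corollary}\label{main:class}
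Let $\rho\in\{7,8,9\}$. The isomorphism classes of smooth Fano fourfolds of Picard rank $\rho$ that have no small elementary contractions and are not products of surfaces correspond bijectively, through their periods, to the points of $\ma D^\circ_{\rho-1}/O(T_{\rho-1})$.
\end{corollary}

Finally we compare our criterion with the generality conditions $(\star)$ of \cite[\S3.3]{Sec}. For a smooth cubic satisfying \textbf{F0}, they require \textbf{F1}, that no three of the planes lie in a hyperplane, and that no plane $\langle p_{ij},p_{ik},p_{jk}\rangle$ lies in $Z$.

\begin{thm}\label{main:star}
For $3\leq m\leq5$, conditions $(\star)$ are equivalent to $Z_m$ being Fano. For each $m\in\{6,7,8\}$ there is a smooth cubic with $m$ planes satisfying \textbf{\emph{F0}} and $(\star)$ for which $Z_m$ is not Fano.
\end{thm}

This corrects \cite[Theorem 4.13]{Sec}, where $(\star)$ is stated to suffice for all $m\leq8$. The proof there assumes that the hypotheses are preserved by Cremona transformations \cite[Remark 4.8]{Sec}, which can fail.

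\subsection{Strategy and structure of the paper}
Section \ref{pre} collects local computations and facts on periods of cubics. In Section \ref{nec} we prove that \textbf{F0}--\textbf{F2} are necessary and study triples of planes. Section \ref{crit} proves Theorem \ref{main:fano}. The main point is that \textbf{F1} and \textbf{F2} prevent every root of the del Pezzo lattice from being the class of a curve. This property is intrinsic to $Z_m$, so Cremona transformations can be iterated indefinitely, provided nodal cubics are allowed.

In Section \ref{lat} we show that, up to sign, the Weyl group induces every isometry of the discriminant form of $T_m$, and we classify short vectors. Section \ref{per} deduces Theorems \ref{main:torelli} and \ref{main:image} from the corresponding results for cubics. Theorem \ref{main:star} is proved in Section \ref{star}.

\subsection{Related results}
The Cremona transformation centred at three planes, the analogy with del Pezzo surfaces, and the idea of using the Weyl group are due to Secci \cite{Sec}. For smooth $Z$, he also proved the necessity of \textbf{F1} and the case $m=3$ of our criterion, under \textbf{F0} \cite[Lemma 3.6, Corollary 4.3]{Sec}. We prove again what we need from there, in the nodal setting.

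The lattice spanned by pairwise incident planes in a cubic fourfold was studied by Dolgachev and Markushevich \cite{DM}. Lattice methods for planes in cubics are developed in \cite{DIO,YY}. Our results on periods rest on the theorems of Voisin \cite{Voi}, Laza \cite{Laz} and Looijenga \cite{Loo}.

\section{Preliminaries}\label{pre}
\subsection{Notation}
We work over $\C$. \emph{Nodal} means with at most ordinary double points. For a sheaf $\ma E$, $\pr(\ma E)$ parametrises rank one quotients.

For $3\leq m\leq8$ set $n=m+3$. Let $N$ be the lattice with orthogonal basis $l,e_1,\dots,e_m$, where $(l,l)=1$ and $(e_i,e_i)=-1$, and put $\kappa=3l-\sum e_i$. The Weyl group $W$ is generated by the permutations of the $e_i$ and the reflection in $l-e_1-e_2-e_3$. It is finite and fixes $\kappa$. The \emph{roots} span $\kappa^\perp$, and up to sign and permutations they are
$$e_1-e_2,\qquad l-e_1-e_2-e_3,\qquad 2l-e_1-\dots-e_6,\qquad 3l-2e_1-e_2-\dots-e_8 .$$
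The \emph{degree} of a root is its coefficient of $l$. The cone generated by $We_1$ is dual to the cone generated by $Wl\cup W(l-e_1)$: these are the Mori cone and the nef cone of a del Pezzo surface. See \cite[Chapter 8]{Dol}.

\subsection{Local computations}\label{local}
Let $Z=\{F=0\}$ be an integral cubic containing $\Pi=\{x_0=x_1=x_2=0\}$, with $\Pi\not\subset\Sing Z$. Write $F=\sum x_kf_k$ and $q_k=f_k|_\Pi$. The conormal sheaf $\ma E$ of $\Pi$ has the resolution
\begin{equation}\label{conormal}
0\to\ol_\Pi(-3)\xrightarrow{(q_0,q_1,q_2)}\ol_\Pi(-1)^{\oplus3}\to\ma E\to0 .
\end{equation}
The blow-up $\Bl_\Pi Z$ is a divisor in $\Bl_\Pi\pr^5$. Its anticanonical class is $3H-E$, where $H$ is the hyperplane class and
$$E=\Bigl\{\sum u_kq_k=0\Bigr\}=\pr(\ma E)\subset\Pi\times\pr^2,\qquad \ol_{\pr(\ma E)}(1)=\ol_E(-E).$$
The singular points of $Z$ on $\Pi$ are the common zeros of the $q_k$. The fibre over such a point is a $\pr^2$, whose lines have anticanonical degree one.

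Let $\gamma\colon\pr^1\to\Pi$ have degree $d>0$ and image not contained in $\Sing Z$. Then $\gamma^*\ma E$ has rank $2$ and degree $0$, so either it is trivial or it has a line bundle quotient of negative degree. By \eqref{conormal}, it is trivial exactly when
$$(\gamma^*q_0,\gamma^*q_1,\gamma^*q_2)\colon H^0(\ol_{\pr^1}(d-1))^{\oplus3}\to H^0(\ol_{\pr^1}(3d-1))$$
is bijective. For a line, this says that the $q_k$ restrict to a basis of the binary quadrics.

\begin{lemma}\label{lem:local}
Let $p\in\Pi\cap\Sing Z$.
\begin{enumerate}[i.]
\item If $p$ is a double point, then $\Bl_\Pi Z$ is smooth at a general point of the fibre over $p$. It is smooth along the whole fibre if and only if $p$ is a node.
\item If $p$ is a node and $Z_\tau\supset\Pi$ is a smoothing of $Z$, then the vanishing cycle at $p$ has intersection number $\pm1$ with $\Pi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take affine coordinates $y\in\C^2$ on $\Pi$ centred at $p$. The quadratic part of $F$ is $x^TAy+B(x)$, with $A$ a $3\times2$ matrix. Substituting $x=su$ and dividing by $s$, we see that the blow-up is singular at the point $u$ of the fibre exactly when $u^TA=0$ and $B(u)=0$. There is no such $u$ if and only if the quadratic part is non-degenerate. This gives \emph{i.}

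For \emph{ii.}, let the $f_k$ depend on $\tau$. After a linear change of the $x_k$, the functions $x_0,x_1,x_2,f_0,f_1$ are coordinates near $p$. Write $f_2=\varepsilon(\tau)+cx_2+\sum_{k=0,1}(a_kx_k+b_kf_k)$ with holomorphic coefficients. Then
$$F=\sum_{k=0,1}(x_k+b_kx_2)(f_k+a_kx_2)+x_2(\varepsilon+gx_2),\qquad g=c-a_0b_0-a_1b_1,$$
and $g$ is a unit since $p$ is a node. So $gF=u_0v_0+u_1v_1+z(z+\varepsilon)$ in coordinates in which $\Pi=\{u_0=u_1=z=0\}$. For real $\varepsilon>0$ the vanishing sphere is given by $v_k=\bar u_k$ and $z\in\mathbb R$. It meets $\Pi$ only at the origin, and transversally.
\end{proof}

\subsection{Periods of cubic fourfolds}\label{cubics}
Let $\Lambda=\Z^3\oplus \mathsf E_8^{\oplus2}\oplus U^{\oplus2}$ and $h=(1,1,1)\in\Z^3$. This is the lattice $H^4$ of a smooth cubic, with $h$ the square of the hyperplane class. We have $x^2\equiv x\cdot h\pmod 2$ for all $x\in\Lambda$. A \emph{nodal class} is an $x\in h^\perp$ with $x^2=2$. Let $\ma D\subset\pr(h^\perp\otimes\C)$ be the $20$-dimensional period domain, with both of its components. We use the following results.
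\begin{enumerate}\setlength\itemsep{3pt}
\item[(C1)] A Hodge isometry between the lattices $H^4$ of two smooth cubics that preserves $h$ is induced by a projective isomorphism \cite{Voi}, \cite[\S2.3]{DIO}.
\item[(C2)] Cubics with at most ADE singularities are GIT stable. The period map identifies their moduli space with the quotient by $O(\Lambda,h)$ of the complement in $\ma D$ of the hyperplanes $x^\perp$ with $x^2=x\cdot h=1$. Such a cubic is singular if and only if its period is orthogonal to a nodal class \cite{Laz,Loo}.
\item[(C3)] The planes in a smooth cubic correspond bijectively to the Hodge classes $x$ with $x^2=3$ and $x\cdot h=1$. Two distinct planes have product $0$, $1$ or $-1$ according as their intersection is empty, a point or a line \cite[\S2.4]{DIO}. A nodal cubic contains finitely many planes \cite[\S1]{DIO}.
\end{enumerate}
For $Z$ with ADE singularities, $\Lambda(Z)$ denotes the lattice $H^4$ of a nearby smooth cubic, with the limit Hodge structure. The local monodromy is the finite group generated by the reflections in the vanishing cycles, and these cycles are Hodge nodal classes. We write $\delta_p$ for the vanishing cycle of a node $p$. A \emph{lift} of a plane $\Pi\subset Z$ is the Hodge class $[\Pi_\tau]\in\Lambda(Z)$ given by a smoothing $\Pi_\tau\subset Z_\tau$ of the pair.

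\begin{lemma}\label{lem:lifts}
Let $Z$ be a nodal cubic.
\begin{enumerate}[i.]
\item The Hodge nodal classes of $\Lambda(Z)$ are the $\pm\delta_p$.
\item If $\pi$ is a lift of $\Pi$, then $\pi\cdot\delta_p=\pm1$ for $p\in\Pi$ and $\pi\cdot\delta_p=0$ otherwise. Two lifts of $\Pi$ differ by reflections in some of the $\delta_p$ with $p\in\Pi$.
\item If two planes have no node in common, the product of their lifts is $0,1,-1,3$ according as their intersection is empty, a point, a line or a plane.
\end{enumerate}
\end{lemma}
\begin{proof}
The period map from a neighbourhood of $Z$ in $|\ol_{\pr^5}(3)|$ to the quotient of $\ma D$ by the local monodromy has $35$-dimensional fibres by (C2), so it is open. If $x$ is a Hodge nodal class, the germ of $x^\perp$ at the period of $Z$ therefore consists of periods of singular cubics near $Z$. So it lies in $\bigcup\delta_p^\perp$, which proves \emph{i.}

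The first part of \emph{ii.}\ follows from Lemma \ref{lem:local}. Two lifts $\pi,\pi'$ have the same image in $H_4(Z,\Z)$, so $\pi'=\pi+\sum c_p\delta_p$. The first part then forces $c_p\in\{0,-\pi\cdot\delta_p\}$.

In \emph{iii.}, the product does not depend on the lifts, by \emph{ii.} Any two planes lie in a smooth cubic, since the Fermat cubic contains pairs in every relative position. So we may smooth $Z$ keeping both planes, and apply (C3).
\end{proof}

\section{Setup and necessary conditions}\label{nec}
\begin{setup}\label{setup}
A configuration $\cf=(Z;\Pi_1,\dots,\Pi_m)$ is \emph{admissible} if it satisfies \textbf{F0}. The planes then meet transversally at smooth points of $Z$. Hence $\sigma\colon X=Z_m\to Z$ is the blow-up of the product of their ideals, and the order is irrelevant; see \cite[Corollary 2.2]{Sec}. By Lemma \ref{lem:local}, $X$ is smooth. Since $Z$ is locally factorial, $\Pic X$ has basis $H,E_1,\dots,E_m$, and
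$$-K_X=3H-E_1-\dots-E_m.$$
The classes $H$ and $H-E_i$ are globally generated.

Let $\ma E_i$ be the pull-back to $P_i$ of the conormal sheaf of $\Pi_i$. By transversality, $P_i$ is the strict transform of $\Pi_i$ in the blow-up of all the other planes, and $\ma E_i$ is its conormal sheaf there. So $E_i=\pr(\ma E_i)$, with tautological class $\xi=-E_i|_{E_i}$, and
\begin{equation}\label{restr}
-K_X|_{E_i}=\xi-K_{P_i}.
\end{equation}
Give $\Pic X$ the form $(\ ,\ )$ that is diagonal with entries $1,-1,\dots,-1$ in the above basis. By \eqref{conormal}, the push-forwards of $\xi,\xi^2,\xi^3$ to $P_i$ are $1,0,-3[pt]$. Together with $H^4=3$, this gives
\begin{equation}\label{fujiki}
D^4=3(D,D)^2\qquad\text{for all }D\in\Pic X .
\end{equation}
The \emph{class} of a $1$-cycle $C$ is the element $[C]\in\Pic X$ with $D\cdot C=(D,[C])$ for all $D$. A general fibre of $E_i\to P_i$ has class $E_i$.

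For $3\leq m\leq8$ we identify $\Pic X$ with $N$. A \emph{geometric basis} is a $W$-translate of $(H,E_1,\dots,E_m)$. It is \emph{realised} if it comes from a presentation of $X$ as the blow-up of an admissible configuration.
\end{setup}

\subsection{Necessity}
\begin{proposition}\label{prop:nec}
In the setting of Theorem \ref{main:fano}, suppose that $X=Z_m$ is a smooth Fano fourfold. Then $m\leq8$ and \textbf{\emph{F0}}, \textbf{\emph{F1}}, \textbf{\emph{F2}} hold.
\end{proposition}
\begin{proof}
Since $\Sing Z\subset\bigcup\Pi_i$, the cubic is normal. Let $Z_k$ be the blow-up of the first $k$ planes, and let $S_j\subset Z_k$ be the strict transform of $\Pi_j$ for $j>k$. Suppose that $Z_k$ is normal and Gorenstein. By the negativity lemma \cite[Lemma 3.39]{KM}, the relative canonical divisor of $X\to Z_k$ is effective and its support is the whole exceptional locus. Hence $Z_k$ is terminal, and:
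\begin{enumerate}
\item[$(*)$] an irreducible curve in $Z_k$ of anticanonical degree one that meets $S_{k+1}$ is contained in some $S_j$.
\end{enumerate}
Indeed, its strict transform in $X$ would otherwise have degree at most $0$.

In particular $Z$ is terminal, so $\dim\Sing Z\leq1$. Moreover $Z$ has finitely many triple points, because a general hyperplane section is a terminal Gorenstein threefold and so has only double points.

\smallskip
\emph{Step 1: two planes meet in at most one point, this point is smooth on $Z$, and no three planes meet.}
Assume this for $\Pi_1,\dots,\Pi_k$. Then $Z_k$ is locally a hypersurface, and it is regular in codimension one by Lemma \ref{lem:local}. So $(*)$ applies. Each $S_j$ contains finitely many curves contracted by $Z_k\to Z$. Thus only finitely many contracted curves of degree one meet $S_{k+1}$.

It follows that, for $i\leq k$, the intersection $\Pi_i\cap\Pi_{k+1}$ contains no singular point of $Z$ and is not a line. If $\Pi_{k+1}$ passed through a point $\Pi_i\cap\Pi_j$, then $S_{k+1}$ would meet the fibre $\pr^1\times\pr^1$ over it in a curve. It would then meet infinitely many rulings, which is again impossible.

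\smallskip
\emph{Step 2: any two planes meet.}
By Step 1 the order of the blow-ups is irrelevant. Suppose $\Pi_1\cap\Pi_2=\emptyset$. Then $\Bl_{\Pi_1\cup\Pi_2}\pr^5$ is a $\pr^1$-bundle over $\pr^2\times\pr^2$, whose fibres are the lines joining $\Pi_1$ to $\Pi_2$. The divisor $Z_2$ has degree one on the fibres, so $Z_2\to\pr^2\times\pr^2$ is birational. Its relative canonical divisor $G$ is effective, has class $3H-2E_1-2E_2$, and is covered by fibres. These have anticanonical degree one in $Z_2$.

The only fibre that can lie in $S_j$ is the line through $\Pi_1\cap\Pi_j$ and $\Pi_2\cap\Pi_j$. By $(*)$, the restriction $G|_{S_3}$ is therefore zero or a multiple of the strict transform of this line for $j=3$. That curve has class $(H-E_1-E_2)|_{S_3}$, which is not proportional to the class of $G|_{S_3}$. This is a contradiction.

Together with Lemma \ref{lem:local}, Steps 1 and 2 give \textbf{F0}. By \eqref{fujiki}, $(-K_X)^3\cdot H=9(9-m)$, so $m\leq8$.

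\smallskip
\emph{Step 3: \textbf{\emph{F1}} and \textbf{\emph{F2}} hold.}
Let $\Gamma\subset P_i$ be an irreducible curve. Pull back $\ma E_i$ to its normalisation, and let $\ma F$ be the quotient by the torsion. Then $\deg\ma F\leq0$, with equality only if there is no torsion. By \eqref{restr}, $\ma F(-K_{P_i})$ is ample. Hence $-K_{P_i}\cdot\Gamma>0$. As $K_{P_i}^2=10-m>0$, the surface $P_i$ is del Pezzo. If $\Gamma$ is a $(-1)$-curve, then $\ma F(1)$ is ample of degree at most $2$. So $\ma F$ is trivial and there is no torsion.
\end{proof}

\subsection{Triples of planes}\label{triples}
A \emph{triple} in a nodal cubic $Z=\{F=0\}$ consists of three planes $\Pi_1,\Pi_2,\Pi_3\subset Z$, any two of which meet in a single point $p_{ij}$ that is smooth on $Z$. We allow the $p_{ij}$ to coincide. The span $D_{ij}$ of $\Pi_i$ and $\Pi_j$ is the tangent hyperplane to $Z$ at $p_{ij}$.

Suppose that the triple spans $\pr^5$. Then the $p_{ij}$ are distinct, and together with one general point of each plane they form a basis. In the corresponding coordinates,
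$$\Pi_i=\{x_j=x_k=y_i=0\},\qquad D_{jk}=\{x_i=0\}\qquad\text{for }\{i,j,k\}=\{1,2,3\}.$$
The $p_{ij}$ span the plane $\w\Pi=\{x_1=x_2=x_3=0\}$. The ideal of $\Pi_1\cup\Pi_2\cup\Pi_3$ is $J+(y_1y_2y_3)$, where
$$J=(x_2x_3,\ x_1x_3,\ x_1x_2,\ x_1y_1,\ x_2y_2,\ x_3y_3).$$
Let $c$ and $c_i$ be the coefficients of $y_1y_2y_3$ and $x_iy_i^2$ in $F$. Smoothness at $p_{jk}$ means that $c_i\neq0$.

We call a triple \emph{regular} if it spans $\pr^5$ and $\w\Pi\not\subset Z$, that is, $c\neq0$. In this case $Z\cap\w\Pi$ is the triangle with vertices $p_{ij}$. Moreover $J\ol_Z$ is the ideal sheaf of the union of the planes, so by transversality
\begin{equation}\label{J}
J\ol_Z=\ma I_{\Pi_1}\ma I_{\Pi_2}\ma I_{\Pi_3}.
\end{equation}

\begin{lemma}\label{lem:regular}
For an admissible configuration, the following are equivalent:
\begin{enumerate}[i.]
\item the triple $\Pi_1,\Pi_2,\Pi_3$ is regular;
\item the conormal sheaf of $\Pi_1$ is trivial on the line $\ell=\overline{p_{12}\,p_{13}}$;
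\item $r=H-E_1-E_2-E_3$ is not the class of an effective $1$-cycle on $X$.
\end{enumerate}
If $p_{1s},p_{2s},p_{3s}$ lie on a line for some $s\geq4$, then the triple is not regular; if moreover it spans $\pr^5$, this line lies in $\w\Pi$.
\end{lemma}
\begin{proof}
If the triple lies in a hyperplane, then $Z$ has the same tangent hyperplane at $p_{12}$ and $p_{13}$. The map $(q_0:q_1:q_2)$ of \S\ref{local} then takes the same value at two points of $\ell$, so \emph{ii.}\ fails. If the triple spans $\pr^5$, the three conics restrict on $\ell$ to
$$y_2(c_2y_2+\ast\,y_3),\qquad y_3(c_3y_3+\ast\,y_2),\qquad c\,y_2y_3 .$$
These are independent exactly when $c\neq0$. So \emph{i.}\ and \emph{ii.}\ are equivalent.

If \emph{i.}\ holds, then $H+r$ is globally generated by \eqref{J}, and $(H+r,r)=-1$. This gives \emph{iii.} If \emph{ii.}\ fails, a quotient of negative degree defines a curve $C\subset E_1$ over the strict transform of $\ell$. It satisfies $H\cdot C=1$, $E_j\cdot C\geq1$ for $j\leq3$, and $E_j\cdot C\geq0$ for $j\geq4$. Adding fibres of the $E_j$ to $C$ gives an effective cycle of class $r$.

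For the last claim, suppose that the triple spans $\pr^5$. The line lies in $D_{12}\cap D_{13}\cap D_{23}=\w\Pi$ and in $Z$, and it is not a side of the triangle. Hence $\w\Pi\subset Z$.
\end{proof}

\begin{lemma}\label{lem:extra}
Let $\Pi_1,\Pi_2,\Pi_3$ be a triple in a nodal cubic $Z$, with lifts $\pi_1,\pi_2,\pi_3$.
\begin{enumerate}[i.]
\item If the triple is not regular, there is a Hodge class $x\in\Lambda(Z)$ with $x^2=3$ and $x\cdot h=1$ whose products with the $\pi_i$ are $-1,-1,\pm1$ in some order. The last sign can be taken to be $+$ if the triple lies in a hyperplane and the $p_{ij}$ are distinct.
\item If $Z$ is smooth and such a class exists, then the triple is not regular.
\end{enumerate}
\end{lemma}
\begin{proof}
We first prove \emph{i.}\ for smooth $Z$. If the triple spans $\pr^5$, take $x=[\w\Pi]$. Otherwise it lies in $D_{12}$. Choose coordinates $z$, $u=(u_0,u_1)$, $v=(v_0,v_1)$ on $D_{12}$ with $\Pi_1=\{u=0\}$ and $\Pi_2=\{v=0\}$. Then
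$$F|_{D_{12}}=zQ(u,v)+C_{21}(u,v)+C_{12}(u,v),$$
where $Q,C_{21},C_{12}$ have bidegrees $(1,1),(2,1),(1,2)$.

If $p_{12}\in\Pi_3$, we may assume $\Pi_3=\{u=v\}$. Then $Q$ and $C_{21}+C_{12}$ vanish for $u=v$. Choose $w\neq0$ with $C_{21}(w,w)=0$. The plane $\{u,v\in\C w\}$ lies in $Z$ and meets each $\Pi_i$ in a line.

If $p_{12}\notin\Pi_3$, we may assume $\Pi_3=\{z=u_0-v_0=0\}$. Then $C_{21}+C_{12}=(u_0-v_0)Q'$ with $Q'$ bilinear. Choose $(\lambda,\mu)\neq0$ such that $\lambda Q+\mu Q'$ has rank at most one, and write it as $\alpha(u)\beta(v)$. The $3$-space $\mu z=\lambda(u_0-v_0)$ is not contained in $Z$. It cuts $Z$ in $\Pi_3+\Pi'+\Pi''$, where $\Pi'=\{\alpha=0\}$ meets $\Pi_1$ in a line and $\Pi''=\{\beta=0\}$ meets $\Pi_2$ in a line. So $x=[\Pi']$ satisfies
$$x\cdot\pi_1=x\cdot\pi_3=-1,\qquad x\cdot\pi_2=(h-\pi_3-[\Pi''])\cdot\pi_2=1 .$$

Now let $Z$ be nodal. We claim that it has a smoothing containing the three planes in which the triple is still not regular. If the triple spans $\pr^5$, use the pencil generated by $F$ and the smooth cubic $\sum x_iy_i(x_i+y_i)$. If it lies in a hyperplane, it is enough to show that a general cubic through the three planes is smooth. Products of three linear forms generate the ideal of their union away from the $p_{ij}$. So a general such cubic is smooth off the planes by Bertini's theorem. It is smooth along the planes away from the $p_{ij}$, because a general section of a globally generated bundle of rank $3$ on a surface has no zeros. It is smooth at the $p_{ij}$ because $Z$ is.

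Make a base change that kills the monodromy. By countability, one class $x$ as above is Hodge on uncountably many fibres, hence on all of them and in the limit. The planes have no nodes in common. So by Lemma \ref{lem:lifts}, one product of reflections takes the lifts given by this smoothing to $\pi_1,\pi_2,\pi_3$. Applying it to $x$ proves \emph{i.}

For \emph{ii.}, (C3) gives a plane $\Pi\subset Z$ that meets, say, $\Pi_1$ and $\Pi_2$ in lines and contains a point $q\in\Pi_3$. Then $p_{12}\in\Pi\subset D_{12}$. Suppose that the triple is regular. We get $q\in\overline{p_{13}\,p_{23}}$, and $\overline{p_{12}\,q}\subset Z\cap\w\Pi$. So we may assume $q=p_{13}$. Then $\Pi\subset D_{13}$, whence $\Pi\cap\Pi_2=\overline{p_{12}\,p_{23}}$. Thus $\Pi=\w\Pi$, a contradiction.
\end{proof}

\section{The Fano criterion}\label{crit}
From now on $3\leq m\leq8$.

\subsection{Cremona transformations of admissible configurations}
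\begin{proposition}\label{prop:cremona}
Let $\cf$ be an admissible configuration all of whose triples are regular. Then the geometric basis
$$H'=2H-E_1-E_2-E_3,\qquad E_i'=H-E_j-E_k,\qquad E_s'=E_s,$$
where $\{i,j,k\}=\{1,2,3\}$ and $s\geq4$, is realised. For $s\geq4$, the pair $(P_s,\ma E_s)$ is the same for the two configurations.
\end{proposition}
\begin{proof}
\emph{Step 1: the first three planes.}
In the coordinates of \S\ref{triples}, the generators of $J$ define a birational involution
$$\zeta\colon\pr^5\dashrightarrow\pr^5,\qquad x_i'=x_jx_k,\quad y_i'=x_iy_i .$$
It is biregular on $\{x_1x_2x_3\neq0\}$ and maps $\{x_i=0\}$ dominantly to $\Pi_i$. Hence $F\circ\zeta=x_1x_2x_3F'$ for a cubic form $F'$, and $F'\circ\zeta=x_1x_2x_3F$. So $Z'=\{F'=0\}$ contains the planes $\Pi_i'$ given by the same equations as the $\Pi_i$, for $i\leq 3$. The coefficients $c,c_i$ of $F'$ equal those of $F$. Thus $Z'$ is integral, it is smooth at the points $\Pi_i'\cap\Pi_j'$, and \eqref{J} holds on $Z'$.

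By \eqref{J}, the blow-up $Y$ of $Z$ along $\Pi_1,\Pi_2,\Pi_3$ is the graph of $Z\dashrightarrow Z'$. By symmetry, $\sigma'\colon Y\to Z'$ is the blow-up along $\Pi_1',\Pi_2',\Pi_3'$. The ideal $(x_j',x_k',y_i')$ pulls back to $x_i\cdot(x_k,x_j,y_i)$. Therefore $H'=2H-E_1-E_2-E_3$, and $E_i'=\operatorname{div}(x_i)-E_j-E_k$ as divisors.

\smallskip
\emph{Step 2: $Z'$ is nodal.}
For $s\geq4$ we have $\Pi_s\cap D_{jk}=\overline{p_{js}\,p_{ks}}$. By Lemma \ref{lem:regular}, this line contains no node and no further point $p_{st}$, and the normal bundle of $\Pi_s$ is trivial on it. So $Y$ is smooth along each $E_i'$. By Lemma \ref{lem:local}, the singular points of $Z'$ on $\Pi_1'\cup\Pi_2'\cup\Pi_3'$ are nodes. Elsewhere $\sigma'$ is an isomorphism.

\smallskip
\emph{Step 3: the other planes.}
The strict transform $S_s\subset Y$ of $\Pi_s$ is its blow-up at three non-collinear points. The divisors $\Gamma_i=E_i'|_{S_s}$ are the strict transforms of the three lines joining them. So $\sigma'$ contracts the $\Gamma_i$ and maps $S_s$ onto a plane $\Pi_s'$. This plane meets $\Pi_i'$ only at the point $p'=\sigma'(\Gamma_i)$. As the $\Gamma_i$ are disjoint, $p'$ does not lie on $\Pi_j'$ or $\Pi_k'$.

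Suppose that $p'$ is a node. Its fibre $V\cong\pr^2$ lies in $E_i'$, so $V\cap S_s=\Gamma_i$ as schemes. The ample line bundle $\ma N_{\Gamma_i/V}$ then embeds in the trivial bundle $\ma N_{S_s/Y}|_{\Gamma_i}$, which is impossible. Hence $p'$ is smooth and its fibre is $\Gamma_i$. This fibre is disjoint from $S_t$ for $t\neq s$, so $p'\notin\Pi_t'$. It follows that $\Pi_s'$ and $\Pi_t'$ meet only at the image of $p_{st}$.

The new configuration is therefore admissible. For both configurations, $X$ is obtained from $Y$ by blowing up the same surfaces $S_s$. This gives the last assertion.
\end{proof}

\subsection{Sufficiency}
\begin{thm}\label{thm:equiv}
For an admissible configuration with blow-up $X$, the following are equivalent:
\begin{enumerate}[i.]
\item $X$ is Fano;
\item \textbf{\emph{F1}} and \textbf{\emph{F2}} hold;
\item no root of $\Pic X$ is the class of an effective $1$-cycle;
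\item all triples are regular in every configuration that realises a geometric basis.
\end{enumerate}
If they hold, every geometric basis is realised and $X$ has no small contractions.
\end{thm}
\begin{proof}
Proposition \ref{prop:nec} gives \emph{i.}$\Rightarrow$\emph{ii.}, and Lemma \ref{lem:regular} gives \emph{iii.}$\Rightarrow$\emph{iv.}

\smallskip
\emph{ii.}$\Rightarrow$\emph{iii.} A root of degree at most $0$ is negative on one of the nef classes $H$, $H-E_j$, so it is not effective. For the other roots we use the following remark. Suppose that in some realised basis the root is $H'-E_i'-E_j'-E_s'$, and that $(P_s,\ma E_s)$ is the same as in the given configuration. The line $\overline{p'_{is}\,p'_{js}}$ gives a $(-1)$-curve on the del Pezzo surface $P_s$. So the root is not effective, by \textbf{F2} and Lemma \ref{lem:regular}.

The remark applies directly to the roots of degree $1$. Hence all triples are regular, and Proposition \ref{prop:cremona} realises the basis $(H',E_i')$ obtained from any of them. We have
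$$2H-E_1-\dots-E_6=H'-E_4-E_5-E_6,$$
so no root of degree $2$ is effective. The roots $H'-E_i'-E_j'-E_k'$, for arbitrary distinct indices, have degree at most $2$. Thus all triples of the new configuration are regular. If $m=8$, apply Proposition \ref{prop:cremona} again with the indices $1,4,5$. We get
$$3H-2E_1-E_2-\dots-E_8=H''-E_6-E_7-E_8,$$
so no root of degree $3$ is effective.

\smallskip
\emph{iv.}$\Rightarrow$\emph{i.} By Proposition \ref{prop:cremona} and induction on the length of words in $W$, every geometric basis is realised. So all classes in $WH\cup W(H-E_1)$ are nef. They span $\Pic X$, so their sum is ample. The sum is $W$-invariant, hence a multiple of $-K_X$. The multiple is positive, as one sees by pairing with $-K_X$. Thus $X$ is Fano.

Finally, each class in $WE_1$ is the class of a general fibre of an exceptional divisor. The cone generated by these classes is dual to the cone generated by the nef classes above, so it is the Mori cone of $X$. Every extremal ray therefore contains curves that cover a divisor.
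\end{proof}

\begin{proof}[Proof of Theorem \ref{main:fano}]
Combine Setup \ref{setup}, Proposition \ref{prop:nec} and Theorem \ref{thm:equiv}.
\end{proof}

\section{The vanishing lattice}\label{lat}
\subsection{The discriminant form}\label{discr}
Let $M$ be the lattice with basis $\pi_0,\dots,\pi_m$, where $\pi_i^2=3$ and $\pi_i\cdot\pi_j=1$ for $i\neq j$. Its Gram matrix is $2I+\mathbf 1$, where $\mathbf 1$ is the all-ones matrix. The determinant is $2^mn$ and the inverse is $\frac12(I-\frac1n\mathbf 1)$. We consider embeddings $M\subset\Lambda$ with $\pi_0=h$, and write $T=M^\perp$.

Here is a primitive one. Take four pairwise orthogonal simple roots in each copy of $\mathsf E_8$, call them $r_1,\dots,r_8$, and set $\pi_i=(1,0,0)+r_i$ for $1\leq i\leq m$. We call this the \emph{standard embedding}, and $T_m$ is its orthogonal complement. It has $U^{\oplus2}$ as a direct summand.

For any embedding and any $x\in\Lambda$, let $y\in T^\vee$ be the orthogonal projection of $x$, and put
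$$a_i=x\cdot\pi_i,\qquad t=\sum_{i=0}^ma_i,\qquad k=\sum_{i=0}^ma_i^2,\qquad v=a_0l+\sum_{i=1}^ma_ie_i\in N/2N .$$
We write $a=(a_0;a_1,\dots,a_m)$. Note that $v^2=(v,v)$ is defined modulo $4$. From the inverse Gram matrix and $x^2\equiv a_0\pmod2$ we get
\begin{equation}\label{norm}
2y^2=2x^2-k+\frac{t^2}n\equiv v^2+\frac{t^2}n\pmod 4 .
\end{equation}
Define
\begin{gather*}
A=\{(v,t)\in N/2N\times\Z\mid t\equiv v^2\bmod2\}\big/\,\Z(\kappa,n),\\
q(v,t)=\tfrac12\bigl(v^2+t^2/n\bigr)\bmod2 .
\end{gather*}
The map $a\mapsto(v,t)$ sends each $\pi_i$ to $(\kappa,n)$. It induces a surjection $M^\vee/M\to A$, which is bijective since both groups have order $2^mn$. The group $W$ acts on $(A,q)$ through $v$.

Suppose that $M$ is primitive. Since $\Lambda$ is unimodular, $(A,q)$ is identified with the discriminant form of $T$, and the following holds.
\begin{enumerate}
\item[(G)] Given $y\in T^\vee$ and any $a\in\Z^{m+1}$ with the same class in $A$, there is an $x\in\Lambda$ with these values of $y$ and $a$.
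\end{enumerate}
Moreover $y\in T+2T^\vee$ if and only if $v\in\{0,\kappa\}$.

\begin{lemma}\label{lem:weyl}
\leavevmode
\begin{enumerate}[i.]
\item Two elements of $N/2N\setminus\{0,\kappa\}$ with the same square modulo $4$ are in the same $W$-orbit.
\item Every isometry of $(A,q)$ is, up to sign, induced by an element of $W$.
\end{enumerate}
\end{lemma}
\begin{proof}
Say that $a_0l+\sum_{i\in I}e_i$ has type $(a_0,|I|)$. Reflections in roots of degree $1$ change type $(0,j)$ with $j\geq3$ into $(1,j-3)$, and type $(1,j)$ with $2\leq j<m$ into $(0,j-1)$. So every $v\neq0,\kappa$ is equivalent to one of $l+e_1$, $l$, $e_1+e_2$, $e_1$. Their squares are $0,1,2,3$ modulo $4$, which gives \emph{i.}

Let $g$ be an isometry. The subgroup $\{t\equiv0\bmod n\}$ consists of the $\alpha$ such that $q(\alpha+\beta)-q(\alpha)-q(\beta)$ is an integer for all $\beta$. So $g$ preserves it, and multiplies $t\bmod n$ by a unit $u$. From $2q\equiv t+t^2/n\pmod 2$ we get $u^2\equiv1\pmod n$, and $u^2\equiv1\pmod{16}$ if $n=8$. As $6\leq n\leq11$, this gives $u\equiv\pm1\pmod n$. Changing the sign of $g$, we may assume $u=1$.

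Then $g(v,t)=(v',t)$ for a unique $v'$. The map $(v,t)\mapsto v'$ is additive and kills $(0,2)=2(l,1)$. So $v'=\bar g(v)$ for an endomorphism $\bar g$ of $N/2N$ that preserves squares modulo $4$. Hence $\bar g$ preserves the bilinear form, is bijective, and fixes the characteristic element $\kappa$. By \emph{i.}\ we may assume that $\bar g$ fixes $e_m$. Restricting to $e_m^\perp$ and repeating, we reach $\langle l,e_1,e_2\rangle$. There $\bar g$ fixes $l$, the only element of square $1$, and permutes $e_1,e_2$, the non-characteristic elements of square $3$.
\end{proof}

\subsection{Forbidden vectors}
\begin{definition}
A class $x\in\Lambda$ is \emph{bad} if it has one of the following types:
\begin{enumerate}[(a)]
\item $x^2=1$ and $a_0=1$;
\item $x^2=2$, $a_0=0$ and $k\neq1$;
\item $x^2=3$, $a_0=1$, and three of the entries $a_1,\dots,a_m$ are $-1,-1,\pm1$.
\end{enumerate}
\end{definition}

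In the next two lemmas $M$ is primitive. Short and forbidden vectors of $T^\vee$ are defined as in the Introduction, so $y$ is short when $0<2y^2\leq2+4/n$. If all $a_i=\pm1$ and $|t|=n-2s$, then \eqref{norm} reads
\begin{equation}\label{norm2}
y^2=x^2+1-2s+2s^2/n .
\end{equation}

\begin{lemma}\label{lem:bad}
Give $\Lambda$ the Hodge structure of a point of $\ma D$ orthogonal to $M$. If there is a bad Hodge class, then there is one with all $|a_i|\leq1$. The projection $y$ of any such class is forbidden. Moreover $2y^2=2+4/n$ is possible only if $|t|=2$ and either $x$ has type \emph{(b)} with $k=2$, or $x$ has type \emph{(c)} with $k=4$.
\end{lemma}
\begin{proof}
The Hodge classes form a positive definite lattice. The Cauchy--Schwarz inequality in $h^\perp$ gives
$$(a_i-a_0/3)^2\leq\tfrac83\,(x^2-a_0^2/3)\qquad\text{for }i\geq1.$$
So $|a_i|\leq1$ in type (a). In the other types $|a_i|\leq2$, since $a_i=3$ would force $x=\pi_i$. If $x$ has type (b) and $a_i=\pm2$, then $\pi_i\mp x$ has type (a). If $x$ has type (c), then $h-\pi_i-x$ has type (a) when $a_i=-2$, and $\pi_i-x$ has type (b) when $a_i=2$. This proves the first claim.

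Let all $|a_i|\leq1$. The only non-zero vectors of $M$ of square at most $3$ are the $\pm\pi_i$, which are not bad. Hence $y^2>0$. In type (a) we have $y^2\leq1$. In type (b) with $k=0$ we have $y\in T$ and $y^2=2$. In the remaining cases put $j=k$ for type (b) and $j=k-2$ for type (c). Then $|t|\leq j$ and $2\leq j<n-2$, so
$$2y^2\leq4-j+j^2/n\leq2+4/n,$$
with equality throughout only if $|t|=j=2$.

It remains to exclude the exceptional vectors. Let $n\geq10$, $k>0$ and $y\in T+2T^\vee$. Then all $a_i=\pm1$, and \eqref{norm2} holds with $1\leq s\leq n/2$, where $s\geq2$ in type (c). Positivity forces $y^2=2/n$ in type (a) and $y^2=8/n$ in type (c). Neither value is exceptional.
\end{proof}

\begin{lemma}\label{lem:short}
Let $y\in T^\vee$ be forbidden, with class $\alpha\in A$.
\begin{enumerate}[i.]
\item If $y\notin T+2T^\vee$, there is $w\in W$ such that every vector of square $y^2$ and class $w\alpha$ is, up to sign, the projection of a class of type \emph{(a)} or \emph{(b)}. The same $w$ works for every primitive embedding.
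\item If $y\in T+2T^\vee$, then $y$ or $-y$ is the projection of a bad class.
\end{enumerate}
\end{lemma}
\begin{proof}
In \emph{i.}, $y$ is short. Up to sign, $\alpha=(v,t)$ with $0\leq t\leq n/2$ and $v\neq0,\kappa$. Write $2y^2=Q+t^2/n$, where $Q\equiv v^2\pmod4$ and $Q\equiv t\pmod2$. Since $6\leq n\leq11$, the pair $(t,Q)$ appears in the following table, where omitted entries of $a$ are zero.
$$\begin{array}{c|c|c}
(t,Q)&a&x^2\\ \hline
(1,1),\ (2,0),\ (3,-1)&a_0=\dots=a_{t-1}=1&1\\
(2,2),\ (3,1),\ (4,0),\ (5,-1)&a_1=\dots=a_t=1&2\\
(0,2)&a_1=1,\ a_2=-1&2
\end{array}$$
Each listed $a$ has class $(v',t)$ with $v'\neq0,\kappa$ and $v'^2\equiv Q\pmod 4$. By Lemma \ref{lem:weyl}, $v'=wv$ for some $w\in W$. Now (G) gives a class $x$, whose square is as listed by \eqref{norm}.

In \emph{ii.}, a vector of $T$ of square $2$ is itself of type (b), so let $y$ be short. Up to sign, $\alpha=(0,2s)$ with $0\leq s\leq n/2$, and $y^2\equiv2s^2/n\pmod2$. The possibilities are:
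$$\begin{array}{c|c|c|c|c}
s&y^2&n&a&x^2\\ \hline
1&2/n&\text{all}&(1;1,\dots,1)&1\\
2&8/n&\text{all}&(1;-1,\dots,-1)&3\\
3&18/n-2&6,7,8&(1;-1,-1,1,\dots,1)&3\\
4&32/n-2&10,11&&\\
5&50/n-4&10,11&&
\end{array}$$
The last two rows are the exceptional vectors, which are not forbidden. In the first three rows $a$ has class $\pm\alpha$, so (G) and \eqref{norm2} give a bad class.
\end{proof}

\section{The period map}\label{per}
\subsection{The parameter space}
Let $\ma U\subset|\ol_{\pr^5}(3)|\times\operatorname{Gr}(3,6)^m$ be the set of admissible configurations. It is open in the incidence variety $\{\Pi_i\subset Z\text{ for all }i\}$, since transversal intersections and smoothness of the blow-up persist under deformation. Each plane has $9$ parameters and imposes $10$ equations. So every component of $\ma U$ has dimension at least $55-m$. The blow-ups form a smooth family over $\ma U$.

For $\cf\in\ma U$, the class $h$ and lifts of the planes give an embedding $M\subset\Lambda(Z)$, by Lemma \ref{lem:lifts}.

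\begin{lemma}\label{lem:U}
\leavevmode
\begin{enumerate}[i.]
\item For $\cf\in\ma U$, there is no Hodge class of type \emph{(a)} or \emph{(b)} in $\Lambda(Z)$. The vanishing cycle of a node on $\Pi_i$ has $(v,t)=(e_i,\pm1)$ and $2y^2=3+1/n$.
\item The configurations with $Z$ smooth are dense in $\ma U$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part \emph{i.}\ follows from (C2), Lemma \ref{lem:lifts} and \eqref{norm}. It shows that the Hodge classes have rank at least $m+2$ when $Z$ is singular. The periods of such cubics lie in countably many subvarieties of dimension at most $19-m$. By (C2) and (C3), a period determines $\cf$ up to finitely many $\PGL_6$-orbits. So these configurations form a subset of dimension at most $54-m$.
\end{proof}

Let $R\subset H^4(X,\Z)$ be generated by the classes $HE_i$ and $E_iE_j$ with $i\neq j$. By \eqref{fujiki}, $R$ is unimodular and orthogonal to $H^2$ and to the $E_i^2$. For smooth $Z$, the blow-up formula gives $R^\perp=\sigma^*H^4(Z,\Z)$, with $\sigma^*[\Pi_i]=-E_i^2$. Passing to the limit by Lemma \ref{lem:U}, we obtain for every $\cf\in\ma U$ orthogonal decompositions of Hodge lattices
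$$H^4(X,\Z)=\Lambda(Z)\oplus R,\qquad\Sym^2\Pic X=M\oplus R,$$
where $\pi_0=H^2$ and $\pi_i=-E_i^2$. In particular $T(X)$ is the orthogonal complement of $M$ in $\Lambda(Z)$.

For $\gamma\in H^4(X,\Z)$, the pair $(v,t)$ of its component in $\Lambda(Z)$ is given by
$$\gamma\cdot D^2\equiv(v,D)\pmod2\quad\text{for all }D\in\Pic X,\qquad t=\gamma\cdot\Bigl(H^2-\sum E_i^2\Bigr).$$
These formulas do not depend on the geometric basis. Hence \emph{a change of realised basis changes classes in $A$ by the corresponding element of $W$}.

\begin{lemma}\label{lem:prim}
If $X$ is Fano, then $M$ is primitive in $\Lambda(Z)$.
\end{lemma}
\begin{proof}
The claim is that $\Sym^2\Pic X$ is primitive in $H^4(X,\Z)$. This is invariant under deformation, so we may assume that $Z$ is smooth. By Theorem \ref{thm:equiv} and Lemma \ref{lem:extra}, there is then no Hodge class of type (c).

Suppose that the saturation of $M$ contains an element of prime order $p$ modulo $M$, with class $\alpha\in A$. Then $q(\alpha)=0$ by \eqref{norm}. Every $a$ of class $\pm\alpha$ comes from a Hodge class $x$ with $y=0$.

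If $p$ is odd, then $\alpha=(0,2s)$ with $n\mid s^2$, $n\mid ps$ and $n\nmid s$. So $n=9$ and $s\equiv\pm3\pmod 9$. Then $a=(1;-1,-1,1,1,1,1)$ gives a class of type (c), a contradiction.

If $p=2$, then $\alpha=(v,0)$ with $v\neq0$ and $v^2\equiv0\pmod4$. If $v=\kappa$, then $m=5$, and $a=(1;-1,-1,-1,1,1)$ gives a class of type (c). Otherwise $v=l+e_1$ in some geometric basis, by Lemma \ref{lem:weyl}. That basis is realised, and in it $a=(1;-1,0,\dots,0)$ gives a class of type (a). This contradicts Lemma \ref{lem:U}.
\end{proof}

\subsection{The Torelli theorem}
A \emph{marking} of $\cf$ is an isometry $R^\perp\to\Lambda$ that takes the $\pi_i$ to those of the standard embedding. If $X$ is Fano, then $T(X)$ is even and indefinite of rank $22-m\geq14$, and its discriminant group $A$ has at most $9$ generators. By \cite[Theorem 1.14.2]{Nik}, such a lattice is determined by its signature and discriminant form, and every isometry of that form lifts to the lattice. So there is an isometry $T(X)\to T_m$ inducing the identity of $A$. It extends to a marking.

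Let $\w{\ma U}$ be the space of marked configurations with $X$ Fano. It is a covering space of an open subset of $\ma U$, with a holomorphic period map $\wp\colon\w{\ma U}\to\ma D_m$.

\begin{proposition}\label{prop:marked}
The map $\wp$ is open, and its non-empty fibres are the $\PGL_6$-orbits.
\end{proposition}
\begin{proof}
The fibres have dimension at most $35$, by (C2) and (C3). Every component of $\w{\ma U}$ has dimension at least $35+\dim\ma D_m$. So $\wp$ is open by Remmert's open mapping theorem.

Let $\wp(\cf)=\wp(\cf')$. By openness, there are sequences $\cf_j\to\cf$ and $\cf_j'\to\cf'$ such that $\wp(\cf_j)=\wp(\cf_j')$ is orthogonal to no non-zero vector of $T_m$. The corresponding cubics are smooth by Lemma \ref{lem:U}. By (C1) and (C3), there are $g_j\in\PGL_6$ with $g_j\cf_j=\cf_j'$ as marked configurations. The action of $\PGL_6$ on stable cubics is proper, so a subsequence of $(g_j)$ converges to some $g$. Then $g\cf=\cf'$.
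\end{proof}

\begin{proof}[Proof of Theorem \ref{main:torelli}]
An isomorphism clearly induces a Hodge isometry. Conversely, let $\varphi\colon T(X)\to T(X')$ be a Hodge isometry. Comparing ranks, $m$ is the same for $X$ and $X'$. Choose presentations $\cf$ and $\cf'$. By Lemma \ref{lem:weyl}, after replacing $\varphi$ by $\pm\varphi$, the induced isometry of $A$ comes from $W$. Every geometric basis of $X'$ is realised, so we may change $\cf'$ to make this isometry the identity. Then $\varphi$ extends to a Hodge isometry $\Lambda(Z)\to\Lambda(Z')$ that is the identity on $M$. Proposition \ref{prop:marked} gives a projective equivalence of $\cf$ and $\cf'$, and the resulting isomorphism $X\to X'$ induces $\varphi$.
\end{proof}

\begin{remark}
For $m=8$, the Bertini involution $D\mapsto2(D,\kappa)\kappa-D$ belongs to $W$ and acts trivially on $A$. The same argument shows that every Fano $Z_8$ has an automorphism acting in this way on the Picard group and trivially on the vanishing lattice.
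\end{remark}

\subsection{The image}
\begin{proposition}\label{prop:exist}
Let $\omega\in\ma D_m$ be a point for which $\Lambda$ has no bad Hodge class. Then $\omega$ is the period of a marked admissible configuration all of whose triples are regular.
\end{proposition}
\begin{proof}
The hyperplanes in (C2) form a locally finite family. None of them contains $\ma D_m$, since $M$ is primitive and has no vector of square $1$ or $2$. Choose a disc in $\ma D_m$ through $\omega$ whose other points avoid them. There is no Hodge class of type (a) at $\omega$. So by (C2), after a finite base change, this disc is the period map of a marked family of cubics $Z_\tau$. Here $Z_\tau$ is smooth for $\tau\neq0$, and $Z=Z_0$ has at most ADE singularities. By (C3), $\pi_i$ is the class of a unique plane $\Pi_{i,\tau}\subset Z_\tau$ for $\tau\neq0$. The relative scheme of planes is proper, so these planes have a limit $\Pi_i\subset Z$.

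There is no Hodge class of type (b), so every Hodge nodal class has $k=1$ and hence odd $t$. If two of them had product $\pm1$, their difference or sum would be a nodal class with even $t$. Every ADE singularity other than a node has two vanishing cycles with product $\pm1$. Therefore $Z$ is nodal.

By Lemma \ref{lem:lifts} and $k=1$, each node lies on $\Pi_i$ for exactly one index $i$. Since $\pi_i\cdot\pi_j=1$, the same lemma shows that $\Pi_i\cap\Pi_j$ is a single smooth point. There is no Hodge class of type (c), so all triples are regular by Lemma \ref{lem:extra}. In particular the $p_{ij}$ are distinct. The family thus lies in $\ma U$ near $\tau=0$, and its central member has period $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:image}]
By Theorem \ref{main:torelli}, it is enough to prove $\wp(\w{\ma U})=\ma D_m^\circ$.

\smallskip
\emph{Step 1: $\ma D_m^\circ\subseteq\wp(\w{\ma U})$.}
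Let $\omega\in\ma D_m^\circ$. Lemma \ref{lem:bad} and Proposition \ref{prop:exist} give an admissible configuration whose blow-up $X$ has period $\omega$, with $\Sym^2\Pic X$ primitive. Consider any configuration realising a geometric basis of $X$. Its lattice $M$ is again primitive, with orthogonal complement $T(X)$. By Lemma \ref{lem:bad} it has no bad Hodge class, so its triples are regular by Lemma \ref{lem:extra}. By Theorem \ref{thm:equiv}, $X$ is Fano.

\smallskip
\emph{Step 2: $\wp(\w{\ma U})\subseteq\ma D_m^\circ$.}
Let $X$ be Fano, put $T=T(X)$, and suppose that $y\in T^\vee$ is a forbidden Hodge class. If $y\notin T+2T^\vee$, Lemma \ref{lem:short} gives a Hodge class of type (a) or (b) in some geometric basis. That basis is realised, which contradicts Lemma \ref{lem:U}. The latter lemma also excludes $y\in T$ with $y^2=2$.

So $y$ is short and lies in $T+2T^\vee$. Since $\wp$ is open, we may move the period to a very general nearby point of $y^\perp$. The Hodge classes in $T^\vee$ then form a group $\Z y_0$ with $y_0$ short. By the previous paragraph, $y_0\in T+2T^\vee$. A node would give a Hodge class with $v=e_i$, so $Z$ is smooth. Lemma \ref{lem:short} gives a bad Hodge class, which must have type (c). By Lemma \ref{lem:extra} some triple is not regular, contradicting Theorem \ref{thm:equiv}.
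\end{proof}

\begin{proof}[Proof of Corollary \ref{main:class}]
By \cite[Theorem 1.2]{Cas}, every such fourfold is a $Z_m$ with $m=\rho-1$. Conversely, a Fano $Z_m$ has no small contractions, and it is not a product of del Pezzo surfaces because $h^{3,1}=1$. Now apply Theorem \ref{main:image}.
\end{proof}

\section{The generality conditions}\label{star}
\begin{proof}[Proof of Theorem \ref{main:star}]
Conditions $(\star)$ say that \textbf{F1} holds and that all triples are regular. For $m\leq5$, every $(-1)$-curve of the del Pezzo surface $P_i$ is exceptional over $\Pi_i$ or is the transform of a line. So the first claim follows from Lemma \ref{lem:regular} and Theorem \ref{main:fano}.

Let $m\geq6$. As $T_m$ has a summand $U$, there is a primitive $y\in T_m^\vee$ with
$$\text{class }(e_1+\dots+e_6,\,2)\qquad\text{and}\qquad2y^2=2+4/n .$$
Indeed, take a representative of this class orthogonal to $U$, and add a primitive vector of $U$ of suitable even square. Let $\omega$ be a very general point of $y^\perp\subset\ma D_m$, so that the Hodge classes of $T_m^\vee$ form $\Z y$.

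\smallskip
\emph{Step 1: construction.}
Suppose that there is a bad Hodge class. By Lemma \ref{lem:bad} there is one with all $|a_i|\leq1$. Its projection is forbidden, hence equal to $\pm y$. By the equality case of that lemma, its class is $(e_i+e_j,\pm2)$ or $(l+e_i+e_j+e_s,\pm2)$. Neither is the class of $\pm y$, a contradiction.

So Proposition \ref{prop:exist} gives an admissible configuration with period $\omega$ and all triples regular. Its blow-up $X$ is not Fano, because $y$ is forbidden. No multiple of $y$ has square $(3+1/n)/2$. By Lemma \ref{lem:U}, the cubic is therefore smooth, and so is the cubic of every configuration realising a geometric basis of $X$.

\smallskip
\emph{Step 2: \textbf{\emph{F1}} holds.}
Each $\Pi_s$ carries at most seven points $p_{js}$, and no three are collinear by Lemma \ref{lem:regular}. Suppose that six lie on a conic. Apply Proposition \ref{prop:cremona} to three of the six indices. In the new smooth cubic $Z'$, the other three points lie on a line of $\Pi_s'$. The corresponding triple is not regular, by Lemma \ref{lem:regular}.

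If this triple spans $\pr^5$, its plane $\w\Pi\subset Z'$ also meets $\Pi_s'$ in a line. This gives a class of type (c) with $k\geq5$. If the triple lies in a hyperplane, Lemma \ref{lem:extra} gives a class of type (c) with entries $-1,-1,1$, so that $k\geq5$ or $t=0$. In both cases all $|a_i|\leq1$ by (C3). By Lemma \ref{lem:bad}, the projection is a non-zero Hodge class of $T(X)^\vee$ of square less than $y^2$. This is impossible, so \textbf{F1} holds.
\end{proof}

\end{document}
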